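\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Atheorem}{Theorem}
\renewcommand{\theAtheorem}{\Alph{Atheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F_2}
\newcommand{\G}{\mathcal G_2}
\newcommand{\oBS}{\overline{BS}(m,\xi)}
\newcommand{\tBS}{\widetilde{BS}(m,\xi)}
\newcommand{\Pres}[2]{\left\langle #1 \ \big\vert\ #2\right\rangle}

\title{A short proof of the structure theorem for limits of Baumslag-Solitar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Guyot and Stalder which describes the limits of Baumslag-Solitar groups as HNN extensions of a free abelian group and provides them with infinite presentations. The only group-theoretic result we quote is Britton's lemma for $BS(p,q)$, and the existence of the limits is obtained along the way. We also show that the presentations are minimal for every value of the $m$-adic parameter.
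\end{abstract}

\maketitle

\section*{Introduction}

The Baumslag-Solitar groups $BS(p,q)=\Pres{a,b}{ab^pa^{-1}=b^q}$, where $p,q\in\Z\setminus\{0\}$, accumulate in the space $\G$ of marked groups on two generators. Fix a non-zero integer $m$ and an $m$-adic integer $\xi$. Let $(\xi_n)$ be a sequence of non-zero integers with $|\xi_n|\to\infty$ and $\xi_n\to\xi$ in $\Z_m$. Stalder \cite[Th.~6]{Sta06} showed that the limit
$$\oBS=\lim_{n\to\infty}BS(m,\xi_n)$$
exists. Guyot and Stalder made it act on a tree in \cite{GS08} and determined its structure in \cite{GS12}. That structure theorem is the basis of their results on the Hopf property, C*-simplicity, classification and decision problems. The purpose of this note is to prove it directly.

\paragraph{Results}
Let $r_i=r_i(\xi)$, $i\ge1$, be the integers defined in Section \ref{SubSecZm}. In the free abelian group $E=\bigoplus_{i\ge0}\Z e_i$, put
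$$u_0=me_0,\qquad u_i=e_i-r_ie_0\quad(i\ge1).$$
These elements are linearly independent. Hence $\phi(u_i)=e_{i+1}$ defines an isomorphism from $E_{m,\xi}=\bigoplus_{i\ge0}\Z u_i$ onto $E_1=\bigoplus_{i\ge1}\Z e_i$, and we can form the HNN extension
$$\tBS=\Pres{E,a}{axa^{-1}=\phi(x)\text{ for all }x\in E_{m,\xi}}.$$
We also need the words
$$b_0=b,\qquad b_1=ab^ma^{-1},\qquad b_{i+1}=ab_ib^{-r_i}a^{-1}\quad(i\ge1).$$

\begin{Atheorem}[Th. \ref{ThHNN}, \ref{ThPres} and \ref{ThMin}]\label{ThA}
The groups $BS(m,\xi_n)$ converge in $\G$, and the assignment $a\mapsto a$, $b\mapsto e_0$ extends to an isomorphism from their limit $\oBS$ onto $\tBS$. Furthermore,
$$\oBS=\Pres{a,b}{[b,b_i]=1,\ i\ge1},$$
and none of these relations follows from the others. In particular,
$$\overline{BS}(m,0)=\Pres{a,b}{[a^ib^ma^{-i},b]=1,\ i\ge1}$$
is a minimal presentation.
\end{Atheorem}

This contains the whole structure theorem, namely the first theorem in the introduction of \cite{GS12}, where minimality is asserted for $\xi=0$ only.

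The proof in \cite{GS12} starts from the limit. It takes from \cite{GS08} an action on a limit of Bass-Serre trees, deduces a splitting by Bass-Serre theory, and computes the stabilizers by embedding them in $\Z[X]$. This computation relies on \cite[Lem.~2.6]{GS08}, which follows the exponents of $b$ through all the cancellations in a word. Minimality is then obtained from normal forms in graph groups and an auxiliary HNN extension.

We start instead from $\tBS$ and map it approximately to $BS(m,\xi_n)$, by means of a linear form $E\to\Z$. Each relation holds for large $n$, and each reduced word stays reduced for large $n$. Thus there is no tree to construct, no stabilizer to compute and no cancellation to follow. For minimality, we evaluate the relators in a Heisenberg group extended by a shift.

Several ingredients come from earlier work, although we reprove what we use. The functions $r_i,s_i$ and Lemma \ref{LemR} are due to Stalder \cite[Lem.~4]{Sta06}. The values of our linear forms, and their divisibility properties, appear in the cancellation lemmas of \cite{Sta06,GS08}. Reduced words in nearby HNN extensions are compared in \cite[Sec.~6]{GS12}, to estimate the distance between two limits, and by Osin \cite{Osi23}. The elimination of relations in Theorem \ref{ThPres} follows \cite[Sec.~3]{GS12}, and the polynomials in Theorem \ref{ThMin} are those of \cite[Sec.~2]{GS12}. The group used for minimality is a variant of Hall's central extensions of $\Z\wr\Z$ \cite{Hal54}; see \cite{BCGS14} for the link between Schur multipliers and independent relations.

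Minimality also gives a quick proof of the estimate $\dim_H(\G)\ge\log(2)/6$ of \cite{GS12}, with a better constant.

\begin{Atheorem}[Cor. \ref{CorDim}]
We have $\dim_H(\G)\ge\log(2)/4$.
\end{Atheorem}

\section{Background}

\subsection{Marked groups}
A point of $\G$ is a quotient of the free group $\F$ on $(a,b)$; equivalently, it is a group with an ordered generating pair, up to isomorphism. Two distinct points are at distance $e^{-L}$, where $L$ is the least length of a word that is trivial in exactly one of them. There are finitely many words of each length. Hence $G_n\to G$ if and only if every $w\in\F$ satisfies
$$w=1\text{ in }G_n\iff w=1\text{ in }G$$
for all large $n$. Throughout, the meaning of ``large'' may depend on the element under consideration.

\subsection{The $m$-adic integers and the remainders $r_i$}\label{SubSecZm}
We write $\Z_m=\varprojlim\Z/m^h\Z$. Thus $\xi_n\to\xi$ means that, for each $h$, the images of $\xi_n$ and $\xi$ in $\Z/m^h\Z$ agree for large $n$. For $k\in\Z$, set $s_0(k)=1$ and define integers $s_i(k)$, $r_i(k)$ by the successive divisions
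\begin{equation}\label{EqDiv}
k\,s_{i-1}(k)=m\,s_i(k)+r_i(k),\qquad 0\le r_i(k)<|m|\qquad(i\ge1).
\end{equation}

\begin{lemma}\label{LemR}
If $k\equiv k'\pmod{m^h}$, then $r_i(k)=r_i(k')$ for $1\le i\le h$.
\end{lemma}

\begin{proof}
Let $1\le i\le h$ and suppose that $s_{i-1}(k)\equiv s_{i-1}(k')\pmod{m^{h-i+1}}$, as is the case for $i=1$. Then $ks_{i-1}(k)\equiv k's_{i-1}(k')\pmod{m^{h-i+1}}$. On division by $m$, these two numbers have equal remainders, and their quotients are congruent modulo $m^{h-i}$. We conclude by induction on $i$.
\end{proof}

So $r_i$ factors through $\Z/m^i\Z$ and extends continuously to $\Z_m$. This defines $r_i=r_i(\xi)$, and we have $r_i(\xi_n)=r_i$ for large $n$. Note that $r_i(0)=0$ for all $i$.

\subsection{Britton's lemma}
The group $BS(p,q)$ is an HNN extension of $\Z$. We use the following standard facts \cite[Sec.~IV.2]{LS77}. The element $b$ has infinite order. A word
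$$b^{k_0}a^{\epsilon_1}b^{k_1}\cdots a^{\epsilon_l}b^{k_l}\qquad(l\ge1,\ \epsilon_j=\pm1)$$
is non-trivial in $BS(p,q)$ whenever it is \emph{reduced}, that is, whenever it contains no $ab^{k_j}a^{-1}$ with $p\mid k_j$ and no $a^{-1}b^{k_j}a$ with $q\mid k_j$.

\section{The limits as HNN extensions}

The defining relations of $\tBS$ give $e_i=b_i(a,e_0)$ for all $i$, by induction. Hence $(a,e_0)$ generates $\tBS$, and we mark the group by this pair.

\begin{theorem}\label{ThHNN}
The sequence $BS(m,\xi_n)$ converges to $\tBS$ in $\G$.
\end{theorem}

Define homomorphisms $\lambda_n:E\to\Z$ by
$$\lambda_n(e_0)=1,\qquad\lambda_n(e_{i+1})=\xi_n\,s_i(\xi_n)\quad(i\ge0).$$

\begin{lemma}\label{LemLambda}
Fix $x\in E$. The following hold for large $n$.
\begin{itemize}
\item[$(i)$] If $x\in E_{m,\xi}$, then $\lambda_n(x)=mk_n$ and $\lambda_n(\phi(x))=\xi_nk_n$ for some $k_n\in\Z$.
\item[$(ii)$] If $x\notin E_{m,\xi}$, then $m\nmid\lambda_n(x)$.
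\item[$(iii)$] If $x\notin E_1$, then $\xi_n\nmid\lambda_n(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ By linearity we may take $x=u_i$. Then $k_n=s_i(\xi_n)$ works. This is clear for $i=0$, and for $i\ge1$ it follows from (\ref{EqDiv}) as soon as $r_i(\xi_n)=r_i$.

$(ii)$ As $e_i=r_ie_0+u_i$ for $i\ge1$, we can write $x=ce_0+y$ with $y\in E_{m,\xi}$. Then $m\nmid c$, because $me_0\in E_{m,\xi}$. By $(i)$, we have $\lambda_n(x)\equiv c\pmod m$ for large $n$.

$(iii)$ Write $x=ce_0+y$ with $y\in E_1$ and $c\ne0$. Then $\lambda_n(x)\equiv c\pmod{\xi_n}$, and $|\xi_n|>|c|$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThHNN}]
Let $N$ be the kernel of the natural map from the free product $E*\langle a\rangle$ onto $\tBS$. Define homomorphisms
$$\pi_n:E*\langle a\rangle\to BS(m,\xi_n),\qquad\pi_n(a)=a,\quad\pi_n(x)=b^{\lambda_n(x)}\quad(x\in E).$$
Since $\pi_n(e_0)=b$, it suffices to prove that each $g\in E*\langle a\rangle$ satisfies, for large $n$,
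$$\pi_n(g)=1\iff g\in N.$$

Suppose that $g\in N$. Then $g$ is a finite product of conjugates of relators $axa^{-1}\phi(x)^{-1}$, with $x\in E_{m,\xi}$, and of their inverses. By Lemma \ref{LemLambda}$(i)$, for large $n$ such a relator is sent to $ab^{mk_n}a^{-1}b^{-\xi_nk_n}=1$. Hence $\pi_n(g)=1$ for large $n$.

Suppose that $g\notin N$. We are free to conjugate $g$ and, by the previous paragraph, to change it modulo $N$. Among the representatives of $gN$, choose
$$g=x_0a^{\epsilon_1}x_1\cdots a^{\epsilon_l}x_l\qquad(x_j\in E,\ \epsilon_j=\pm1)$$
with $l$ minimal. This expression contains no $ax_ja^{-1}$ with $x_j\in E_{m,\xi}$ and no $a^{-1}x_ja$ with $x_j\in E_1$. If $l\ge1$, Lemma \ref{LemLambda}$(ii)$ and $(iii)$ show that its image under $\pi_n$ is reduced for large $n$. Thus $\pi_n(g)\ne1$ by Britton's lemma.

If $l=0$, then $g$ is a non-zero element $x$ of $E$. As long as $x\in E_1$, replace it by $\phi^{-1}(x)$, which equals $a^{-1}xa$ modulo $N$. This keeps $x$ non-zero and lowers the largest index of an $e_i$ occurring in it. So we may assume that $x\notin E_1$. Lemma \ref{LemLambda}$(iii)$ then gives $\lambda_n(x)\ne0$, whence $\pi_n(x)\ne1$, for large $n$.
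\end{proof}

\section{A minimal presentation}

\begin{theorem}\label{ThPres}
We have $\oBS=\Pres{a,b}{[b,b_i]=1,\ i\ge1}$.
\end{theorem}

\begin{proof}
By Theorem \ref{ThHNN}, the group $\oBS$ has generators $a,\,e_0=b,\,e_1,\,e_2,\dots$ and relations $[e_i,e_j]=1$ and $e_{i+1}=au_ia^{-1}$, where $i,j\ge0$. The second family serves to eliminate $e_i=b_i$ for $i\ge1$. This leaves $\Pres{a,b}{[b_i,b_j]=1,\ i,j\ge0}$.

Now assume only that $b$ commutes with every $b_i$. If $\langle b_0,\dots,b_j\rangle$ is abelian, then so is its conjugate by $a$, which contains $b_1,\dots,b_{j+1}$. These elements also commute with $b_0=b$, so $\langle b_0,\dots,b_{j+1}\rangle$ is abelian. By induction, all the $b_i$ commute.
\end{proof}

\begin{theorem}\label{ThMin}
For each $k\ge1$, there is a group containing elements $a,b$ such that, for $i\ge1$, the relation $[b,b_i]=1$ holds exactly when $i\ne k$. Hence the presentation of Theorem \ref{ThPres} is minimal.
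\end{theorem}

\begin{proof}
Let $V=\Q[X^{\pm1}]$, and write $\overline P(X)=P(X^{-1})$ for $P\in V$. Put $Q_1=mX$ and $Q_{i+1}=X(Q_i-r_i)$. The polynomial $Q_i$ has degree $i$ and no constant term, so the $Q_i$ form a basis of $X\Q[X]$. Hence there is a linear form $\ell:V\to\Q$ which vanishes on $\Q[X^{-1}]$ and satisfies $\ell(Q_k)=1$ and $\ell(Q_i)=0$ for $i\ne k$.

Since $\ell(\overline PQ)$ is bilinear in $(P,Q)$, the rule
$$(P,s)(Q,t)=\big(P+Q,\ s+t+\ell(\overline PQ)\big)$$
makes $H=V\times\Q$ a group. Since $\overline XX=1$, the map $(P,s)\mapsto(XP,s)$ is an automorphism of $H$. Form $H\rtimes\langle a\rangle$, with $a$ acting by this automorphism, and let $b=(1,0)\in H$.

First coordinates add under multiplication in $H$, and conjugation by $a$ multiplies them by $X$. Thus $b_i$ has first coordinate $Q_i$ for $i\ge1$. It commutes with $b$ if and only if $\ell(Q_i)=\ell(\overline{Q_i})$. The right-hand side is $0$, so this happens if and only if $i\ne k$.
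\end{proof}

For $\xi=0$ all the $r_i$ vanish and $b_i=a^ib^ma^{-i}$ for $i\ge1$. This completes the proof of Theorem \ref{ThA}. It also shows that no $\oBS$ is finitely presented, since otherwise finitely many of the relations $[b,b_i]=1$ would imply the rest.

\section{A dimension estimate}

\begin{corollary}\label{CorDim}
The Hausdorff dimension of $\G$ is at least $\alpha=\log(2)/4$.
\end{corollary}

\begin{proof}
Take $m=1$, so that $b_i=a^iba^{-i}$ and $[b,b_i]$ has length $4i+4$. For $S\subseteq\{1,2,\dots\}$, let $G_S=\Pres{a,b}{[b,b_i]=1,\ i\in S}$. By Theorem \ref{ThMin}, we have $[b,b_k]=1$ in $G_S$ if and only if $k\in S$.

For distinct $S$ and $S'$, let $k$ be the least element of their symmetric difference and put $\rho(S,S')=2^{-k}$. This is the usual metric on binary sequences, whose Hausdorff dimension is $1$. We have $d(G_S,G_{S'})\ge e^{-4k-4}$, and therefore $\rho(S,S')\le2\,d(G_S,G_{S'})^{\alpha}$. So $G_S\mapsto S$ is an $\alpha$-H\"older map from a subset of $\G$ onto a space of dimension $1$. Such a map multiplies Hausdorff dimension by at most $1/\alpha$, which gives $\dim_H(\G)\ge\alpha$.
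\end{proof}

\end{document}
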